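\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\QK}{\mathrm{QK}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
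\title[Galois groups in quantum K--theory]{The Galois group of the Bethe ansatz in the quantum K--theory of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N35, 82B23; Secondary: 12F10, 14M15, 14N15}
\keywords{Quantum K-theory, flag manifolds, Bethe ansatz, Galois groups}

\begin{abstract}
The equivariant quantum K-ring of a flag manifold $G/P$ has two distinguished bases, the Schubert classes and the Bethe vectors. We determine the Galois group of the transition matrix between them, for every simple group $G$ and every parabolic subgroup $P$. It is the full symmetric group on the $N$ Bethe vectors, with one family of exceptions: for $G/B$ of rank at least two with $-1$ in the Weyl group, it is the Weyl group of type $D_{N/2}$. In particular, the Bethe ansatz equations of the Grassmannian $\Gr(k,n)$ have Galois group $S_{\binom nk}$. We list the flag manifolds whose Bethe vectors can be expressed by radicals, and we show that quantum localization at a single fixed point is injective. Outside the exceptional family, every non-scalar class generates the quantum K-ring over the fraction field, and the quantum Atiyah--Bott formula accounts for all linear relations among quantum localizations. In an Appendix we illustrate the proof for $\Gr(2,4)$.
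\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The quantum K-ring of Givental and Lee \cite{Giv,Lee} is closely tied to quantum integrable systems. For the Grassmannian $\Gr(k,n)$ the precise dictionary is due to Gorbounov, Korff and Mihalcea \cite{GKM}, building on \cite{GK}. The transfer matrix of a five-vertex model acts by quantum K-multiplication, and its spin basis is the Schubert basis. Its eigenvectors, the \emph{Bethe vectors}, deform the classes of the torus fixed points. They are indexed by the $\binom nk$ solutions $\{x_1,\ldots,x_k\}$ of the Bethe ansatz equations
\begin{equation}\label{E:BAE}
\prod_{j=1}^n(1-x_a/\ve_j)\prod_{b\ne a}(-x_b/x_a)=q,\qquad a=1,\ldots,k,
\end{equation}
which at $q=0$ become the $k$-element subsets of the equivariant parameters $\ve_1,\ldots,\ve_n$. Both bases exist for any flag manifold $G/P$.

Much is now known about the Schubert basis; see \cite{Pos,FGLX,GKM2} for recent work on its structure constants. The Bethe basis is less well understood. The description of the transition matrix between the two is singled out in \cite{GKM} as a foundational problem, the obstacle being that no explicit solution of \eqref{E:BAE} is available. The entries of this matrix are algebraic functions. One may therefore ask which hidden relations they satisfy, and whether they can be found by solving simpler equations. Both questions are answered by a Galois group.

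There are reasons to expect this group to be small. In the quantum \emph{cohomology} of $\Gr(k,n)$ the Bethe equations decouple into a single equation of degree $n$, so the Galois group lies in $S_n$; see \cite{GM} for the representation theory behind this. The equations \eqref{E:BAE} are coupled only through the product $x_1\cdots x_k$. Our goal is to calculate the Galois group in quantum K-theory for all $G/P$. It turns out to be as large as possible, apart from one symmetry of certain complete flag manifolds.

\begin{table}[h!]
\centering
\begin{tabular}{||c|c||}
\hline
{\bf Flag manifold} & {\bf Galois group}\\ \hline\hline
$\Gr(k,n)$ & $S_{\binom nk}$\\[0.7ex] \hline
any $G/P$ with $P\ne B$ & $S_{|W/W_P|}$\\ \hline
$G/B$ in types $A_n$, $D_{2n+1}$, $E_6$ & $S_{|W|}$\\ \hline
$G/B$ in all other types & Weyl group of type $D_{|W|/2}$\\ \hline
\end{tabular}
\smallskip
\caption{Galois groups of equivariant quantum K-rings.}
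\end{table}

\subsection{Statement of results}
Let $X=G/P$, with $G$ simple and $P\neq G$. Let $T$ be a maximal torus, $W$ the Weyl group, and $N$ the number of points in $X^T=W/W_P$. Set $\kk=\C(T)$ and $F=\kk(q)$, where $q=(q_i)$ are the quantum parameters. We use the polynomial version of $\QK_T(X)$, which is free over $\C[T][q]$ with basis the Schubert classes $\cO^w$. A class is \emph{scalar} if it lies in $\C[T][q]$.

Restriction to a fixed point $v$ deforms uniquely to a ring homomorphism
\[ \iota_v:\QK_T(X)\to\kk[\![q]\!], \]
the \emph{quantum localization} at $v$, in the terminology of \cite{GKM}. The series $\iota_v(\kappa)$ is the eigenvalue of $\kappa\,\star$ on the Bethe vector indexed by $v$. If the Bethe vectors are normalized to be idempotent, then the transition matrix is $(\iota_v(\cO^w))_{v,w}$. Its entries generate a finite Galois extension $E$ of $F$, and
\[ \Gamma(X):=\Gal(E/F)\subset\Sym(X^T)\simeq S_N \]
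permutes the Bethe vectors. For Grassmannians, $E$ is generated by the elementary symmetric functions of the solutions of \eqref{E:BAE}, by \cite{GKM}.

We call $X$ \emph{antipodal} if $P=B$, the rank of $G$ is at least two, and $-1\in W$. In this case $X^T=W$ is divided into $m=N/2$ pairs $\{v,-v\}$. The permutations commuting with $v\mapsto-v$ form the Weyl group $W(B_m)$, and the even ones among them form $W(D_m)$. Our main result is the following.

\begin{thm}\label{thm:main}
If $X$ is not antipodal, then $\Gamma(X)=S_N$. If $X$ is antipodal, then $\Gamma(X)=W(D_{N/2})$.
\end{thm}

The first consequence is an Abel--Ruffini theorem for the Bethe ansatz.

\begin{cor}\label{cor:radicals}
(a) The transition matrix can be expressed by radicals over $F$ if and only if $X$ is $\bP^1$, $\bP^2$, $\bP^3$, the quadric threefold, or $\mathrm{Sp}_4/B$.

(b) Assume that $X$ is not antipodal and $N\ge5$. Then no eigenvalue of a non-scalar class can be obtained from $F$ by successively adjoining radicals and roots of polynomials of degree less than $N$.
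\end{cor}

Thus solving \eqref{E:BAE} requires an equation of degree $\binom nk$ once this number exceeds $4$. The theorem also has consequences for the structure of the ring.

\begin{cor}\label{cor:ring}
(a) For every $X$ and every single fixed point $v$, the map $\iota_v$ is injective.

(b) If $X$ is not antipodal, then every non-scalar class $\kappa$ has $N$ distinct eigenvalues, and it generates the $F$-algebra $\QK_T(X)\otimes F$.

(c) If $X$ is not antipodal, then for $\kappa_v\in\QK_T(X)\otimes F$ one has $\sum_v\iota_v(\kappa_v)\in F$ if and only if all differences $\kappa_v-\kappa_{v'}$ lie in $F$.
\end{cor}

Part (a) should be compared to the injectivity of the product of all the $\iota_v$, proved for Grassmannians in \cite{GKM}. By (b), multiplication by \emph{any one} Schubert class other than $1$ determines all the structure constants; for multiplication by divisors see \cite{BCMP}. Part (c) says that the only linear relations among the localizations at different points come from the trace, that is, from the quantum Atiyah--Bott formula of \cite{GKM}. In Corollary \ref{cor:XXZ} we also deduce that the twisted inhomogeneous six-vertex model has full symmetric Galois group.

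The closest earlier results known to us concern other models. Mukhin, Tarasov and Varchenko \cite[Prop.~6.7]{MTV} proved that monodromy acts transitively on the eigenspaces of the Gaudin model, and the real monodromy of that model is described in \cite{HKRW}. Prolhac \cite{Pro} studied the Riemann surface of the periodic exclusion process, whose Bethe equations are \eqref{E:BAE} with all $\ve_j=1$. Our proof needs the full torus, and it uses a feature special to K-theory. We do not determine the Galois groups of the non-equivariant rings, or those of quantum cohomology.

The proof does not use a presentation of the ring. As in the work of Harris \cite{Har} on enumerative problems, the crux is to produce a transposition. As in classical localization theory \cite{CS}, we work near a wall $e^\alpha=1$ of the torus. There the Bethe vectors collide in pairs, one pair for each $T$-stable curve of weight $\alpha$. In Section \ref{sec:walls} we calculate the discriminant of each pair to first order in $q$. The difficulty is that different pairs could branch along the same divisor, as happens in the quantum cohomology of Grassmannians. In Section \ref{sec:separate} we separate them. Their discriminants have a coefficient which generates the quantum K-ring of a smaller flag manifold, and this allows an induction on the rank. The symmetry of the antipodal case is constructed in Section \ref{sec:involution} from Kato's K-theoretic Peterson isomorphism \cite{Kato}. The proofs are completed in Section \ref{sec:proofs}.

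\section{Preliminaries}

\subsection{Notation and conventions}
We work over $\C$ and take $G$ of adjoint type. By Lemma \ref{lemma:galois}(a) below, this choice does not affect $\Gamma(X)$. Let $\Phi\supset\Phi^+$ be the root system, with simple roots $\alpha_i$ for $i\in I$, and let $V$ be its real span, with a $W$-invariant inner product $(\cdot,\cdot)$. A subset $J$ of the Dynkin diagram $I$ determines a subsystem $\Phi_J$, its span $V_J$, and a subgroup $W_J$ with longest element $w_J$. The parabolic $P$ corresponds to $I_P\subset I$. We write $I^P=I\setminus I_P$, and $\Phi_P,W_P$ for $\Phi_{I_P},W_{I_P}$.

We denote by $v$ both an element of $W$ and the fixed point $vP$, and by $\kappa|_v$ the restriction of a K-theory class to $v$. The cotangent space at $1$ has the characters $e^\beta$, for $\beta\in\Phi^+\setminus\Phi_P$. The group $H_2(X)$ is the quotient of the coroot lattice $Q^\vee$ by the coroots of $\Phi_P$. There is one parameter $q_i$ for each $i\in I^P$, corresponding to the degree $\alpha_i^\vee$.

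A \emph{$T$-curve} is an irreducible $T$-stable curve. It joins two fixed points $v$ and $vs_\beta$, with $\beta\in\Phi^+\setminus\Phi_P$, and its degree is the class of $\beta^\vee$; see \cite{FW}. We call $\pm v\beta$ its \emph{root}. Distinct $T$-curves with the same root are disjoint. A \emph{$T$-line of type $i$} is a $T$-curve of degree $\alpha_i^\vee$, where $i\in I^P$. Let $C_i$ be the $T$-line joining $1$ and $s_i$.

\begin{lemma}\label{lemma:roots}
(a) Every $T$-line of type $i$ with root $\alpha_i$ equals $hC_i$ for some $h\in W$ fixing $\alpha_i$.

(b) Let $J\subset I\setminus\{i\}$ be connected and adjacent to $i$. The orthogonal projection of $\alpha_i$ to $V_J$ has a nonzero coefficient at every $\alpha_j$, $j\in J$. The coroot $w_J\alpha_i^\vee$ has a positive coefficient at every $\alpha_j^\vee$, $j\in J\cup\{i\}$.
\end{lemma}
\begin{proof}
(a) We may write the endpoints as $h$ and $hs_\beta$, where $h\beta=\alpha_i$ and $\beta^\vee=\alpha_i^\vee+\mu$, with $\mu$ a nonnegative combination of the $\alpha_j^\vee$, $j\in I_P$. After changing $h$ within $hW_P$ we may assume that $(\beta,\alpha_j)\le0$ for $j\in I_P$. Then $|\alpha_i^\vee|^2=|\beta^\vee-\mu|^2\ge|\beta^\vee|^2+|\mu|^2$. Since $\beta$ and $\alpha_i$ have the same length, $\mu=0$.

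(b) The projection is $-\varpi$ for a nonzero dominant weight $\varpi$ of the irreducible system $\Phi_J$, and $w_J\alpha_i=\alpha_i+\varpi-w_J\varpi$. All coefficients of the dominant weights $\varpi$ and $-w_J\varpi$ in the simple roots of $\Phi_J$ are positive.
\end{proof}

\subsection{Quantum K-theory and quantum localization}
For an effective degree $d$ set $m_d(a,b)=(\ev_3)_*(\ev_1^*a\cdot\ev_2^*b)$, using the evaluation maps of $\Mb_{0,3}(X,d)$. The quantum K-product \cite{Giv,Lee} is determined by
\begin{equation}\label{E:product}
\sum_d q^d m_d(a\star b,1)=\sum_d q^d m_d(a,b).
\end{equation}
Its structure constants are polynomials in $q$, by \cite{ACT}. The left Weyl group action is a $q$-linear action on $\QK_T(X)$ by ring automorphisms. It extends the action on $\C[T]$, and it fixes the classes of $G$-equivariant bundles \cite{MNS}.

Let $\C[T]\subset O\subset\kk$ be a subring. Idempotents lift uniquely modulo $q$, so each product decomposition of $\K_T(X)\otimes O$ lifts uniquely to $\QK_T(X)\otimes O[\![q]\!]$. For $O=\kk$, the localization theorem \cite{CG} gives $\QK_T(X)\otimes\kk[\![q]\!]\simeq\kk[\![q]\!]^N$. The $\iota_v$ are the projections to the factors.

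\begin{lemma}\label{lemma:restrict}
Let $P'\supset P$, and let $Z$ be the fibre of $X\to G/P'$ over a fixed point. Restriction to $Z$, together with $q_j\mapsto0$ for $j\notin I_{P'}$, is a ring homomorphism $\QK_T(X)\to\QK_T(Z)$. It is compatible with $\iota_v$ for $v\in Z^T$.
\end{lemma}
\begin{proof}
If $d$ maps to zero in $H_2(G/P')$, then $\Mb_{0,3}(X,d)$ is a locally trivial fibration over $G/P'$ with fibre $\Mb_{0,3}(Z,d)$. Hence $m_d$ commutes with restriction to $Z$, and \eqref{E:product} gives the first claim. The second follows from the uniqueness of the lifts.
\end{proof}

\subsection{The Galois group}
By the above, $\QK_T(X)\otimes F$ is an \'etale $F$-algebra, and the $\iota_v$ are all of its homomorphisms to $\Frac\kk[\![q]\!]$. Let $E_v$ be the image of $\iota_v$, so that $E$ is the compositum of the fields $E_v$. The action of $\Gamma=\Gamma(X)$ on $X^T$ is defined by $g\circ\iota_v=\iota_{g(v)}$, and $E_v$ is the fixed field of the stabilizer of $v$.

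\begin{lemma}\label{lemma:galois}
(a) The group $\Gamma$ does not change if $\kk$ is replaced by an extension field $\kk'$.

(b) The action of $W$ on $\Frac\kk[\![q]\!]$ preserves $E$, and its action on $X^T$ normalizes $\Gamma$.
\end{lemma}
\begin{proof}
The map $\kk[\![q]\!]\otimes_\kk\kk'\to\kk'[\![q]\!]$ is injective, so $E$ and $\kk'(q)$ are linearly disjoint over $F$. This proves (a). Part (b) follows from $w(\iota_v(\kappa))=\iota_{wv}(w.\kappa)$.
\end{proof}

\section{Bethe vectors near a wall}\label{sec:walls}
Fix a root $\alpha$. Since $G$ is adjoint, the \emph{wall} $S=\{e^\alpha=1\}\subset T$ is a subtorus. Let $O_S\subset\kk$ be its local ring, a discrete valuation ring with residue field $\C(S)$. We write $f|_S$ for the residue of $f\in O_S$. The function
\[ u_\alpha=e^\alpha+e^{-\alpha}-2=-(1-e^\alpha)(1-e^{-\alpha}) \]
vanishes to order two along $S$.

\subsection{The first quantum correction}
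For a $T$-line $C$ with normal bundle $\cN$ and an endpoint $v$, set
\[ \gamma_{C,v}=\frac1{\lambda_{-1}\bigl(H^0(C,\cN(-v))^\vee\bigr)},\qquad\text{where }\lambda_{-1}=\sum_j(-1)^j\wedge^j. \]

\begin{lemma}\label{lemma:gamma}
If $C$ has root $\alpha$, then $\gamma_{C,v}$ is a unit of $O_S$, and $\gamma_C:=\gamma_{C,v}|_S$ does not depend on the endpoint. If $C=C_i$ and $\alpha=\alpha_i$, then
\begin{equation}\label{E:gamma}
\gamma_{C_i}=\prod_{\beta\in\Phi_P^+}(1-e^\beta)^{\langle\beta,\alpha^\vee\rangle}\Big|_S.
\end{equation}
\end{lemma}
\begin{proof}
The torus $S$ fixes $C$ pointwise, so $\cN$ is a sum of weight subbundles $\cN_\mu$ for $S$, with $\mu\ne0$. These are globally generated, hence $h^0(\cN_\mu(-v))=\deg\cN_\mu$. This proves the first claim.

For $C=C_i$ the bundles $\cN_\mu$ are homogeneous under the $\mathrm{SL}_2$ of $\alpha$, and a conormal character $e^\beta$ at $1$ contributes $\langle\beta,\alpha^\vee\rangle$ to the degree. Thus $\gamma_{C_i}$ is the product of $(1-e^\beta)^{-\langle\beta,\alpha^\vee\rangle}|_S$ over $\beta\in\Phi^+\setminus\Phi_P$ with $\beta\ne\alpha$. The same product over all of $\Phi^+\setminus\{\alpha\}$ equals $1$, because the factors of $\beta$ and $s_\alpha\beta$ cancel.
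\end{proof}

The next calculation uses the variety of lines, as in \cite{LM}.

\begin{prop}\label{prop:first}
For $\kappa\in\K_T(X)$, the coefficient of $q_i$ in $\iota_v(\kappa)$ is
\[ \sum_C\frac{\kappa|_v-\kappa|_{v'}}{u_\beta}\,\gamma_{C,v}. \]
The sum is over the $T$-lines $C$ of type $i$ through $v$, with $v'$ the other endpoint and $\beta$ the root of $C$. The sum of the terms with $\beta\ne\pm\alpha$ lies in $O_S$.
\end{prop}
\begin{proof}
Let $\mathbf 1_v\in\K_T(X)\otimes\kk$ be the classical idempotent of $v$, and let $m=m_{\alpha_i^\vee}$. By \eqref{E:product}, the coefficient of $q_i$ in $a\star b$ is $m(a,b)-m(ab,1)$. Comparing the coefficients of $q_i$ in $\iota_v(\kappa\star\mathbf 1_v)=\iota_v(\kappa)\iota_v(\mathbf 1_v)$, we find that the required coefficient is $m(\kappa-\kappa|_v,\mathbf 1_v)|_v$.

The curves of degree $\alpha_i^\vee$ are lines in the minimal embedding of $X$. Since $X$ is convex, they form a smooth projective variety $L$. Let $p:U\to L$ be the universal line. The map $\ev:U\to X$ is smooth by homogeneity, and $\Mb_{0,3}(X,\alpha_i^\vee)\to U\times_LU\times_LU$ is a birational morphism of smooth varieties. Therefore
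\[ m(a,b)=\ev_*p^*(p_*\ev^*a\cdot p_*\ev^*b). \]
Let $M=\ev^{-1}(v)$, and let $\bL$ be the line bundle on $M$ of cotangent lines at $v$. The restriction of $p_*\ev^*\mathbf 1_v$ to $M$ is $(1-\bL)^{-1}$, as one checks at the fixed points. Our coefficient is thus
\[ \chi\Bigl(M,\frac{\eta}{1-\bL}\Bigr),\qquad \eta=p_*\ev^*(\kappa-\kappa|_v). \]
At a $T$-line $C$ we have $\eta|_C=(\kappa|_{v'}-\kappa|_v)/(1-\bL|_C^{-1})$ and $T_CM=H^0(C,\cN(-v))$. The localization formula gives the stated sum.

Now group the terms by the components $Y$ of $M^S$. The contribution of $Y$ is the Euler characteristic on $Y$ of $\eta/\bigl((1-\bL)\lambda_{-1}(\cN_{Y/M}^\vee)\bigr)$. If $S$ acts nontrivially on $\bL|_Y$, the denominator is invertible in $\K_T(Y)\otimes O_S$, so the contribution lies in $O_S$. These components contain exactly the $T$-lines with $\beta\ne\pm\alpha$.
\end{proof}

\subsection{Local discriminants}
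The ring $\Lambda=O_S[\![q]\!]$ is a regular local ring, hence it is factorial. The components of $X^S$ are the $T$-curves with root $\alpha$ and the remaining fixed points. Since $\K_T(X)\otimes O_S=\K_T(X^S)\otimes O_S$, the algebra $\QK_T(X)\otimes\Lambda$ is a product of factors of rank two and one, indexed by these components.

Let $C$ be a $T$-curve with root $\alpha$ and endpoints $v,v'$. Let $\xi$ be a $G$-equivariant line bundle of nonzero degree on $C$. Then $\xi|_v-\xi|_{v'}$ is a uniformizer of $O_S$. It follows that $1,\xi$ is a basis of $\K_T(C)\otimes O_S$, and hence of the factor indexed by $C$. So $\iota_v(\xi)$ and $\iota_{v'}(\xi)$ are the roots of a monic quadratic polynomial over $\Lambda$, and we may define
\[ \Delta_C=u_\alpha\Bigl(\frac{\iota_v(\xi)-\iota_{v'}(\xi)}{\xi|_v-\xi|_{v'}}\Bigr)^2\in\Lambda. \]
Up to a unit this is the discriminant of the factor, so the ideal $(\Delta_C)$ does not depend on $\xi$. We write $C\sim C'$ if $C$ and $C'$ have the same root and $(\Delta_C)=(\Delta_{C'})$.

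\begin{prop}\label{prop:local}
(a) One has $\Delta_C\equiv u_\alpha$ modulo $q$. The linear term of $\Delta_C|_S\in\C(S)[\![q]\!]$ is $4\gamma_Cq_i$ if $C$ is a $T$-line of type $i$, and it is zero if $C$ is not a $T$-line.

(b) Let $C$ be a $T$-line. Then every $C'\sim C$ is a $T$-line of the same type. The group $\Gal(E\cdot\Frac\Lambda/\Frac\Lambda)\subset\Gamma$ contains the permutation $g_C$ which exchanges the endpoints of each $C'\sim C$ and fixes all other points.
\end{prop}
\begin{proof}
(a) The first claim is clear. The coefficient of $q_i$ in $\Delta_C$ is $2u_\alpha/(\xi|_v-\xi|_{v'})$ times its coefficient in $\iota_v(\xi)-\iota_{v'}(\xi)$. The first factor vanishes on $S$. By Proposition \ref{prop:first}, only the terms of $C$ itself can therefore contribute on $S$. They occur when $C$ is a $T$-line of type $i$, and they give $2(\gamma_{C,v}+\gamma_{C,v'})|_S=4\gamma_C$.

(b) By (a), $\Delta_C$ is not in the square of the maximal ideal, so it is a prime of $\Lambda$. If it divides $\Delta_{C'}$, the quotient is congruent to $1$ modulo $q$. Then $C'\sim C$, and the linear terms on $S$ agree. The field $E\cdot\Frac\Lambda$ is generated over $\Frac\Lambda$ by the square roots of the $\Delta_{C'}$. By Kummer theory it has an automorphism multiplying each $\sqrt{\Delta_{C'}}$ by $(-1)^{\ord\Delta_{C'}}$, where the order is taken at the prime $\Delta_C$. This automorphism is $g_C$.
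\end{proof}

\section{Separating the lines}\label{sec:separate}
The goal of this section is to calculate the class of $C_i$ under $\sim$. Throughout the section we assume that Theorem \ref{thm:main} holds for groups of smaller rank than $G$.

Fix $i\in I^P$, and set $\alpha=\alpha_i$ and $I'=I\setminus\{i\}$. Let $S$ be the wall of $\alpha$. We identify its character lattice $\Z\Phi/\Z\alpha$ with $\Z\Phi_{I'}$, and $V/\R\alpha$ with $V_{I'}$. An element $h\in W$ fixing $\alpha$ acts on $S$, and it induces a linear map $\bar h$ of $V_{I'}$. Write $\ell(a)=(a,\alpha)$. Since $h$ is an isometry of $\alpha^\perp$, the map $\bar h$ preserves the form
\begin{equation}\label{E:form}
(a,b)-\frac{\ell(a)\ell(b)}{(\alpha,\alpha)},\qquad a,b\in V_{I'}.
\end{equation}

\subsection{An invariant of the discriminant}
From now on let $\xi$ be the pull-back of an ample $G$-equivariant line bundle on $G/P'$, where $I_{P'}=I'$. By Lemma \ref{lemma:restrict}, $\iota_v(\xi)\equiv\xi|_v$ modulo $q_i$. Hence $\Delta_C\equiv u_\alpha$ modulo $q_i$, for each $T$-curve $C$ with root $\alpha$ on which $\xi$ has nonzero degree. Define
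\[ b_C=\frac{\partial\Delta_C}{\partial q_i}\Big|_{q_i=0,\ S}\ \in\ \C(S)[\![q_j:j\ne i]\!]. \]
Its constant term is $4\gamma_C\ne0$ if $C$ is a $T$-line, and zero otherwise. If $h\in W$ fixes $\alpha$, then $h(b_C)=b_{hC}$.

If $C\sim C_i$, the unit $\Delta_C/\Delta_{C_i}$ is congruent to $1$ modulo $q_i$. Since $u_\alpha|_S=0$, this gives $b_C=b_{C_i}$. By Lemma \ref{lemma:roots}(a), we conclude that $C=hC_i$ for an element $h$ of the group
\[ H=\{h\in W:\ h\alpha=\alpha,\ h(b_{C_i})=b_{C_i}\}. \]

Call a set $J\subset I'$ \emph{admissible} if it is a connected component of $I'$ which meets $I^P$, or if $P=B$ and $J$ is connected and adjacent to $i$. Fix such a $J$, and consider the projection from $X$ to the flag manifold corresponding to $I_P\cup J$. Its fibre $Z$ through $1$ is a flag manifold of the simple group with diagram $J$. The torus $S$ is the product of the maximal torus of this adjoint group and a torus acting trivially on $Z$.

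Let $q_J$ be the quantum parameters of $Z$, and let $F_J=\C(S)(q_J)$. We denote by $E^J_x\subset E^J$, for $x\in Z^T$, the fields attached to $\QK_S(Z)\otimes F_J$. By Lemma \ref{lemma:galois}(a), $\Gal(E^J/F_J)=\Gamma(Z)$, and this group is known by induction. We will use the following consequence.
\begin{itemize}
\item[($*$)] A $\Gamma(Z)$-invariant equivalence relation on $Z^T$ is equality, or has a single class, or else $Z$ is antipodal and the classes are the pairs $\{x,xw_J\}$.
\end{itemize}
Indeed, $S_m$ is $2$-transitive, while for $m\geq 3$ a point stabilizer in $W(D_m)$ has orbits of sizes $1$, $1$ and $2m-2$.

For $x\in W_J$, the points $x$ and $s_\alpha x$ are joined by a $T$-curve $C$ of degree $x^{-1}\alpha^\vee$. Let $b_x\in\C(S)[\![q_J]\!]$ be obtained from $b_C$ by setting $q_j=0$ for $j\notin J$. It depends only on the point $x\in Z^T$.

\begin{lemma}\label{lemma:primitive}
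For each $x\in Z^T$ one has $E^J_x=F_J(b_x)$.
\end{lemma}
\begin{proof}
We first find $\theta\in\QK_S(Z)\otimes F_J$ with $\iota_x(\theta)=b_x$ for all $x$. Let $R$ be the local ring of $\kk[q]$ at the origin. The algebra $\QK_T(X)\otimes R$ is \'etale over $R$. Thus $\partial/\partial q_i$ extends uniquely to a derivation $\partial$ of this algebra, and $\partial$ commutes with each $\iota_v$. Let $\tilde\theta\in\QK_T(Z)\otimes\kk(q_J)$ be the restriction of
\[ \frac{4u_\alpha}{\xi|_1-\xi|_{s_\alpha}}\,\partial\xi. \]
For $x\in W_J$ we have $\xi|_x=\xi|_1$ and $\xi|_{s_\alpha x}=\xi|_{s_\alpha}$, and $\iota_x(\xi)+\iota_{s_\alpha x}(\xi)\in\Lambda$. Differentiating the definition of $\Delta_C$ now shows that $\iota_x(\tilde\theta)\in O_S[\![q_J]\!]$ and $\iota_x(\tilde\theta)|_S=b_x$.

Since $\alpha\notin\Phi_J$, the maps $\iota_x$ split $\QK_T(Z)\otimes O_S[\![q_J]\!]$ completely. So the Schubert coordinates of $\tilde\theta$ lie in $O_S[\![q_J]\!]\cap\kk(q_J)$. By faithful flatness this is the local ring of $O_S[q_J]$ at the maximal ideal containing $q_J$ and a uniformizer of $O_S$. We may therefore take $\theta=\tilde\theta|_S$.

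It follows that $b_x\in E^J_x$, and that the equivalence relation $b_x=b_{x'}$ is $\Gamma(Z)$-invariant. The constant term of $b_1$ is nonzero. That of $b_{w_J}$ is zero, by Lemma \ref{lemma:roots}(b). By ($*$), the $b_x$ are pairwise distinct. Hence $b_x$ and $x$ have the same stabilizer.
\end{proof}

\begin{lemma}\label{lemma:isometry}
Let $h\in H$ and let $J$ be admissible. Then $\bar h$ preserves $V_J$ and the inner product on it. Moreover, $\ell\circ\bar h=\epsilon_J\ell$ on $V_J$, for a sign $\epsilon_J$.
\end{lemma}
\begin{proof}
Let $\Psi$ be the set of prime divisors $D\subset S$ for which $E^J\not\subset\Frac O_D[\![q_J]\!]$. If $D$ is not the wall of a root of $\Phi_J$, then $\K_S(Z)\otimes O_D$ is completely split, so $D\notin\Psi$. Roots are primitive characters of $S$, so we may identify $\Psi$ with a subset of $\Phi_J$ which is stable under negation. It is not empty, by Proposition \ref{prop:local}(b) for $Z$. It is $W_J$-stable, by Lemma \ref{lemma:galois}(b) for $Z$.

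By Lemma \ref{lemma:primitive}, $E^J$ is the normal closure of $F_J(b_1)$ over $F_J$. Since $h$ preserves $F_J$ and fixes $b_1$, it preserves $E^J$. Thus $\bar h$ permutes $\Psi$. It therefore preserves the span $V_J$ of $\Psi$ and the tensor $\sum_{\beta\in\Psi}\beta\otimes\beta$. As $\Phi_J$ is irreducible, this tensor is dual to a multiple of the inner product. Comparing with \eqref{E:form}, we see that $\bar h$ also preserves $\ell\otimes\ell$ on $V_J$.
\end{proof}

\subsection{The class of a line}

\begin{thm}\label{thm:separate}
(a) If $i\in I^P$ is adjacent to a node of $I_P$, then $C\sim C_i$ implies $C=C_i$.

(b) If $P=B$, then $C\sim C_i$ implies that $C=C_i$, or that $X$ is antipodal and $C=-C_i$.
\end{thm}
\begin{proof}
Write $C=hC_i$ with $h\in H$.

(a) The set $\Theta=\{\beta\in\Phi_P^+:\ell(\beta)\ne0\}$ is not empty, and $\ell$ is negative on it. The element $h$ fixes the constant term of $b_{C_i}$, so it fixes the function \eqref{E:gamma}. By unique factorization, $\bar h$ permutes the pairs $\pm\beta$ for $\beta\in\Theta$, and preserves $|\ell|$ on them. Since $1-e^{-\beta}=-e^{-\beta}(1-e^\beta)$, we also obtain
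\[ \sum_{\beta\in\Theta\cap(-\bar h\Theta)}\langle\beta,\alpha^\vee\rangle\,\beta=0. \]
The roots here are positive and their coefficients are negative, so the sum is empty. Thus $\bar h$ permutes $\Theta$ and preserves $\ell$ on it. This is the step which is special to K-theory.

We claim that $\ell\circ\bar h=\ell$ on $V_J$, for each connected component $J$ of $I'$. If $J\subset I_P$, this holds because $\Theta\cap V_J$ spans $V_J$. Otherwise $J$ is admissible. Choose $\beta\in\Theta$. If $\beta\in V_J$, then clearly $\epsilon_J=1$. If $\beta\notin V_J$, then $\bar h\beta\notin V_J$, so both roots are orthogonal to $V_J$. By \eqref{E:form}, $\ell(a)\ell(\beta)=\ell(\bar ha)\ell(\bar h\beta)$ for $a\in V_J$, and again $\epsilon_J=1$.

For $a\in V_{I'}$, the vector $ha-\bar ha$ is a multiple of $\alpha$ on which $\ell$ vanishes. Hence $h$ preserves $V_{I'}$. As it fixes $\alpha$, it fixes the $i$th fundamental weight, so $h\in W_{I'}$. Write $h=\prod_Jh_J$, with $h_J\in W_J$, over the components $J$ of $I'$. The spaces $V_J$ are mutually orthogonal, so each $h_J$ fixes $\alpha$.

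It remains to show that $h_J\in W_P$ when $J$ is admissible. Write $h=h'h_J$. The element $h'$ fixes the characters $e^\beta$ for $\beta\in\Phi_J$, so it preserves each field $E^J_x$. Then $b_1=h(b_1)=h'(b_{h_J})$, and Lemma \ref{lemma:primitive} gives $E^J_1=E^J_{h_J}$. Thus the points $1$ and $h_J$ of $Z$ have the same stabilizer in $\Gamma(Z)$. If they are distinct, then $Z=\bP^1$ or $Z$ is antipodal, and $h_J=w_J$. This is impossible, because $w_J$ moves $\alpha$. Hence $h\in W_P$, and $C$ is the $T$-curve with root $\alpha$ through $1$.

(b) We may assume that the rank is at least two. All components $J$ of $I'$ are admissible, so $\bar h$ is an isometry of $V_{I'}$. By \eqref{E:form}, $\ell\circ\bar h=\epsilon\ell$ on $V_{I'}$ for a single sign $\epsilon$. The isometry $\epsilon\bar h$ preserves $\ell$, and it preserves $V_J$ for every admissible $J$. It therefore fixes the projection of $\alpha$ to every such $V_J$. Enlarging $J$ one node at a time, we see from Lemma \ref{lemma:roots}(b) that these projections span $V_{I'}$. Thus $\bar h=\epsilon$, which means that $h=1$ or $h=-s_\alpha$. In the second case $-1\in W$ and $C=-C_i$.
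\end{proof}

\section{An involution in the antipodal case}\label{sec:involution}
In this section $X=G/B$ is antipodal. Using Lemma \ref{lemma:galois}(a), we replace $\kk$ by the function field of the maximal torus of the simply connected cover of $G$.

We recall the K-theoretic Peterson isomorphism, conjectured in \cite{LLMS} and proved by Kato \cite{Kato}. Over $\kk$, the equivariant K-homology ring of the affine Grassmannian of the simply connected group is the group algebra $\kk[Q^\vee]$, with basis the fixed points $t_\mu$. For strictly antidominant $\lambda\in Q^\vee$, let $\tau_\lambda\in\kk[Q^\vee]$ be the class of the structure sheaf of the Schubert variety of $t_\lambda$. Then there is an isomorphism of $\kk$-algebras
\begin{equation}\label{E:Kato}
\QK_T(G/B)\otimes\kk[q^{\pm1}]\simeq\kk[Q^\vee][\tau_\lambda^{-1}],\qquad q^\lambda\mapsto\tau_\lambda,
\end{equation}
where all the $\tau_\lambda$ are inverted.

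The classes $\tau_\lambda$ are calculated by Demazure operators \cite{KK,LSS}. Let the affine Weyl group $W_{\mathrm{af}}=Q^\vee\rtimes W$ act on $\kk$ through $W$, and let $\alpha_0$ be the negative of the highest root. In the twisted group algebra $\kk\rtimes W_{\mathrm{af}}$ set
\[ D_j=(1-e^{\alpha_j})^{-1}(1-e^{\alpha_j}s_j)=(1+s_j)(1-e^{\alpha_j})^{-1},\qquad j\in I\cup\{0\}. \]
These are idempotents satisfying the braid relations, so they define elements $D_y$ for $y\in W_{\mathrm{af}}$. Let $\pr(ft_\mu w)=ft_\mu$ for $f\in\kk$ and $w\in W$. Then $\tau_\lambda=\pr(D_x)$, where $x$ is the longest element of $Wt_\lambda W$.

\begin{prop}\label{prop:sigma}
The ring \eqref{E:Kato} has a $\kk[q^{\pm1}]$-algebra automorphism $\sigma$ such that $\sigma(t_\mu)=c_\mu t_{-\mu}$, with $c_\mu\in\kk^\times$.
\end{prop}
\begin{proof}
For $y\in W_{\mathrm{af}}$, let $\nu(y)$ be the sum of the positive affine roots made negative by $y^{-1}$, taken modulo the imaginary root. Then $\nu(yy')=\nu(y)+y\nu(y')$ and $\nu(s_j)=\alpha_j$. Hence
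\[ f^*=f\quad(f\in\kk),\qquad y^*=\operatorname{sgn}(y)\,y^{-1}e^{-\nu(y)} \]
defines an anti-automorphism of $\kk\rtimes W_{\mathrm{af}}$. The two expressions for $D_j$ show that $D_j^*=D_j$, so $D_y^*=D_{y^{-1}}$. On the commutative subalgebra $\kk[Q^\vee]$, the map $*$ is an automorphism of the required shape. It remains to prove that $\tau^*=\tau$ for $\tau=\tau_\lambda$.

Let $D=D_{w_I}$. We have $wD=D$ for $w\in W$, and $\pr(D)=1$. Thus $aD=\pr(a)D$ for all $a$, and right multiplication by $D$ is injective on $\kk[Q^\vee]$. In particular $D_x=D_xD=\tau D$. From $wD_x=D_x$ we get $w\tau w^{-1}=\tau$. So $\tau$ commutes with $\kk\rtimes W$, and then so does $\tau^*$. Since $-1\in W$, we have $x^{-1}=x$. Therefore $\tau D=D_x^*=D\tau^*=\tau^*D$, and $\tau^*=\tau$.
\end{proof}

\section{Proof of the main theorem and applications}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
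We first show that one transposition is enough.

\begin{lemma}\label{lemma:one}
If $\Gamma$ contains the transposition of the endpoints of $C_i$, for some $i\in I^P$, then $\Gamma=S_N$.
\end{lemma}
\begin{proof}
Write $v\approx v'$ if $v=v'$ or if $\Gamma$ contains the transposition $(v\ v')$. This is an equivalence relation on $X^T$. It is invariant under $\Gamma$, and under $W$ by Lemma \ref{lemma:galois}(b). Hence $\{w\in W:w\approx1\}$ is a subgroup of $W$ containing $W_P$ and $s_i$. Let $J$ be the connected component of $i$ in $\{j\in I:s_j\approx1\}$. It suffices to show that $J=I$.

If not, choose $j\notin J$ adjacent to $J$. Then $s_j\not\approx1$, and in particular $j\in I^P$. The element $g_{C_j}$ sends $1$ to $s_j$. The $T$-curve with root $\alpha_j$ through $w_J$ has degree $w_J\alpha_j^\vee$. By Lemma \ref{lemma:roots}(b) this involves both $\alpha_i^\vee$ and $\alpha_j^\vee$, so the curve is not a $T$-line, and $g_{C_j}$ fixes $w_J$. Applying $g_{C_j}$ to $1\approx w_J$ gives $s_j\approx w_J\approx1$, a contradiction.
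\end{proof}

We prove the theorem by induction on the rank of $G$. There are no admissible sets in rank one, so Section \ref{sec:separate} needs no hypothesis in that case. If $P\ne B$, then some $i\in I^P$ is adjacent to $I_P$. Thus, whenever $X$ is not antipodal, Theorem \ref{thm:separate} provides an $i$ for which $g_{C_i}$ is a transposition. Lemma \ref{lemma:one} gives $\Gamma=S_N$.

Let $X$ be antipodal, and set $m=N/2\ge4$. The automorphism $\sigma$ permutes the $\iota_v$ nontrivially, and this permutation commutes with $\Gamma$. So $\Gamma\ne S_N$. By Lemma \ref{lemma:one} and Theorem \ref{thm:separate}(b), the class of each $C_i$ is $\{C_i,-C_i\}$. Conjugating $g_{C_i}$ by $W$, we find that $\Gamma$ contains
\[ (v\ \ vs_i)(-v\ \ {-vs_i}),\qquad v\in W,\ i\in I. \]
These are reflections in $W(D_m)$, and they generate a group which is transitive on the $2m$ points. Those along a spanning tree on the $m$ pairs generate a copy of $S_m$ with two orbits. By transitivity some other generator lies outside this copy, and together they generate $W(D_m)$. Hence $W(D_m)\subset\Gamma$. The centralizer of $W(D_m)$ in $S_N$ is $\{\pm1\}$. It follows that $\iota_v\circ\sigma=\iota_{-v}$, and that $\Gamma\subset W(B_m)$.

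Finally, extend scalars to an algebraic closure $\bar\kk$ of $\kk$. The affine space with coordinates $q$ is simply connected. By purity of the branch locus, $\Gamma$ is generated by the inertia groups over its prime divisors. The divisors $q_j=0$ are unramified, because our algebra is \'etale at the origin.

Suppose that the inertia group at a place $\mathfrak p$ over some other divisor contains an element outside $W(D_m)$. This element has a cycle containing both $v$ and $-v$, for some $v$. Inertia acts trivially on the residue field, so $\iota_v\equiv\iota_v\circ\sigma$ modulo $\mathfrak p$ on the ring \eqref{E:Kato}. Then $\iota_v(t_\mu)^2\equiv c_\mu$ for all $\mu$. So the residues of all $\iota_v(t_\mu)$ lie in $\bar\kk$, and by \eqref{E:Kato} so do the residues of all $q_j$. The divisor is then a point, which is impossible in dimension at least two. Therefore $\Gamma=W(D_m)$. \qed

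\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor:ring}]
The group $\Gamma$ is always transitive, so $\QK_T(X)\otimes F$ is a field. This gives (a). Now assume that $\Gamma=S_N$. If $\iota_v(\kappa)=\iota_{v'}(\kappa)$ for some $v\ne v'$, then all eigenvalues of $\kappa$ agree, and $\kappa\in F$. This gives (b). For (c), suppose that the sum lies in $F$ and apply the transposition $(v\ v')$. We get $\iota_v(\kappa_v-\kappa_{v'})=\iota_{v'}(\kappa_v-\kappa_{v'})$, hence $\kappa_v-\kappa_{v'}\in F$. The converse holds because $\sum_v\iota_v$ is the trace.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radicals}]
The groups $S_m$ and $W(D_m)$ are solvable exactly for $m\le4$. The flag manifolds with $N\le4$ are the first four in the list, and the only antipodal one with $N\le8$ is the fifth. This gives (a). In (b), the normal closure over $F$ of such an eigenvalue is $E$, by Corollary \ref{cor:ring}(b). For the normal closure of a tower as in the statement, each composition factor of the Galois group is cyclic or a subquotient of $S_{N-1}$. The alternating group of degree $N$ is neither.
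\end{proof}

The five-vertex model of \cite{GKM} is the case $\hbar=0$ of the six-vertex model with $R$-matrix
\[ R_\hbar(z)=\frac1{1-\hbar z}\begin{pmatrix}1-\hbar z&0&0&0\\0&1-z&(1-\hbar)z&0\\0&1-\hbar&\hbar(1-z)&0\\0&0&0&1-\hbar z\end{pmatrix}. \]
Let $t_\hbar(y)$ be the transfer matrix on $(\C^2)^{\otimes n}$ with twist $q$ and inhomogeneities $\ve_j$, defined as in \cite{GKM} with $R_\hbar$ in place of $R_0$.

\begin{cor}\label{cor:XXZ}
Let $0<k<n$. On the $k$th weight space, the characteristic polynomial of $t_\hbar(y)$ has Galois group $S_{\binom nk}$ over $\C(\ve_1,\ldots,\ve_n,q,y,\hbar)$.
\end{cor}
\begin{proof}
The entries of $t_\hbar(y)$ are regular at $\hbar=0$. By \cite[Thm.~1.1]{GKM}, $t_0(y)$ is quantum K-multiplication by $\lambda_y(\mathcal Q^\vee)$, where $\mathcal Q$ is the tautological quotient bundle on $\Gr(k,n)$. This class is not scalar. By Theorem \ref{thm:main} and Lemma \ref{lemma:galois}(a), its characteristic polynomial is separable, with Galois group $S_{\binom nk}$. The Galois group of a separable specialization is a subgroup of the generic one.
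\end{proof}

\appendix
\section{An example: the Grassmannian $\Gr(2,4)$}
We recover the local calculation of Section \ref{sec:walls} directly from \eqref{E:BAE}. The six fixed points are the pairs in $\{1,2,3,4\}$. There are two $T$-curves in the wall $\ve_1=\ve_2$: the line $C$ joining $\{1,3\}$ to $\{2,3\}$, and the line $C'$ joining $\{1,4\}$ to $\{2,4\}$.

For the endpoints of $C$, one Bethe root is close to $\ve_3$, and the other root $x$ is close to $\ve_1$. To leading order, \eqref{E:BAE} becomes
\[ (1-x/\ve_1)(1-x/\ve_2)=\gamma_Cq,\qquad\gamma_C=\frac1{(1-\ve_3/\ve_1)(1-\ve_1/\ve_4)}. \]
This is the equation of $\bP^1$ with a rescaled parameter. Its discriminant is proportional to $\ve_1/\ve_2+\ve_2/\ve_1-2+4\gamma_Cq$, in agreement with Proposition \ref{prop:local}. Exchanging $\ve_3$ and $\ve_4$ gives $\gamma_{C'}$, and
\[ \gamma_C/\gamma_{C'}=\ve_4/\ve_3. \]
So $C\not\sim C'$, and $g_C$ is a single transposition. The $T$-lines form the connected edge graph of an octahedron, and the twelve transpositions along them generate $S_6$.

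In the cohomological limit the ratio $\ve_4/\ve_3$ tends to $1$. There the two pairs branch together, and the corresponding permutation is the reflection $s_1$ acting on pairs. This is how the solvable group $S_4$ of quantum cohomology becomes $S_6$ in quantum K-theory.

\end{document}
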